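\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\jj}{\mathbb{J}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\gr}{\mathbb{G}}
\newcommand{\OO}{\Omega}
\newcommand{\mc}{\mathcal}
\newcommand{\ui}{\imath}
\newcommand{\wX}{\widehat X}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}

\title{\bf Slice regular functions and the singular sets\\ of orthogonal complex structures}
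\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Slice regular functions of a quaternionic variable produce orthogonal complex structures on open subsets of the $4$-sphere. We study how far they account for all such structures whose singular set has topological dimension at most two. We prove that a structure with disconnected singular set is necessarily induced by a slice regular function. We also prove that, in dimension at most one, slice regular functions give only the two classical structures, which are singular at a point and along a round circle. Nevertheless, many other structures have a one-dimensional singular set. Indeed, every orthogonal almost complex structure on an open subset of $\rr^4$ is a uniform limit of continuous ones that are integrable outside a closed null set of topological dimension at most one. Thus, one is exactly the least topological dimension of the singular set of a nonclassical structure.
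\end{abstract}


\section*{Introduction}

In the theory of one complex variable, the metric and the orientation of the plane determine the imaginary unit. In the algebra $\hh\simeq\rr^4$ of quaternions they leave a whole sphere $\s=\{I\in\hh\,|\,I^2=-1\}$ of choices, and the choice may vary from point to point. An integrable choice is called an \emph{orthogonal complex structure} (OCS). The notion is conformally invariant, so it makes sense on open subsets of $S^4=\hh\cup\{\infty\}$. Since $S^4$ has no almost complex structure, every OCS has singularities.

Two examples are classical. A constant structure is singular only at $\infty$. The structure
\[
\jj(x)=\frac{\im(x)}{|\im(x)|}
\]
is singular along the circle $\rr\cup\{\infty\}$. We call them, and their images under M\"obius transformations, \emph{standard}. The second one underlies the theory of slice regular functions, which was introduced in~\cite{GS} and recast in terms of stem functions in~\cite{GP}. The article~\cite{GPS}, which develops the algebra of these functions, names the construction and classification of OCSs on open dense subsets of $\hh$ among the applications of the theory. This is the problem we address.

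Wood~\cite{Wood} proved that an OCS on $\hh$ is constant. Salamon and Viaclovsky~\cite{SV} proved that an OCS on the complement of a closed set $\Lambda$ is standard if $\Lambda$ has zero length or is a round circle. Gentili, Salamon and Stoppato~\cite{GSS} raised the question of existence and classification for other closed sets, and they treated the parabola. Their tool was the discovery that an injective slice regular function maps $\jj$ to another OCS; see also~\cite{Altavilla}. In these works, the nonstandard examples require the removal of a three-dimensional set. Two questions arise. How small can the singular set of a nonstandard OCS be? When must an OCS come from a slice regular function?

We answer the first question in terms of topological dimension, denoted by $\dim$, and we give a topological criterion for the second. No assumption is made on the regularity or on the measure of the singular set $\Lambda$, nor on the behavior of the structure near it. Our main results are the following.
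\begin{itemize}
\item \emph{If $\dim\Lambda\leq2$ and $\Lambda$ is disconnected, then the structure is induced by a slice regular function} (Theorem~\ref{connected}; see Definition~\ref{slicetype} for the precise meaning). This case does occur.
\item \emph{If $\dim\Lambda\leq1$ and the structure is induced by a slice regular function, then it is standard} (Theorem~\ref{slicecase}). It follows that no nonstandard structure has $\dim\Lambda=0$.
\item \emph{Nonstandard structures with $\dim\Lambda=1$ exist. Indeed, every continuous map from an open subset of $\hh$ to $\s$ is a uniform limit of continuous maps that are OCSs outside a closed set of topological dimension at most $1$ and Hausdorff dimension at most $3$} (Theorem~\ref{approximation}). Neither bound can be lowered in this statement.
\end{itemize}

The paper is organized as follows.

Section~\ref{sec:preliminaries} recalls the twistor description of OCSs and its relation to stem functions.

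In Section~\ref{sec:continuation}, we continue the graph of an OCS analytically in $\cp^3$ as far as possible. We show that the resulting surface carries a complete K\"ahler metric.

Section~\ref{sec:connected} proves the first two results. The use of pluriharmonic functions of finite energy to study the ends of a complete K\"ahler manifold is well established; see~\cite{Gromov,NR}. We have no bound on the geometry of our surface. We use instead a relation between Chern classes that holds on every twistor graph, and which forces the level curves of such a function to be projective lines.

Section~\ref{sec:one} proves the third result. It builds on the Stein handlebodies of Eliashberg~\cite{Eliashberg} and on their use in holomorphic approximation by Forstneri\v c and Slapar~\cite{Forstneric,FS}. The idea of allowing double points in real dimension four is due to Gompf~\cite{Gompf}. We attach a dense family of handles while keeping the surface a twistor graph.


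\section{Preliminaries}\label{sec:preliminaries}

\subsection{Orthogonal complex structures and the twistor space}

We let $I\in\s$ act on $\hh$ by left multiplication. An OCS on an open set $U\subseteq\hh$ is then a smooth map $J:U\to\s$ that is integrable as an almost complex structure. We will use the following facts from~\cite[\S\S2--3]{SV} and~\cite[\S\S4--5]{GSS}.

The twistor fibration $\pi:\cp^3\to S^4$ has $\pi^{-1}(\hh)=\hh\times\s$. Its differential at $(x,I)$ is complex linear onto $(\hh,I)$. Its fibers are the projective lines preserved by the antiholomorphic involution $\tau(x,I)=(x,-I)$. Every other line projects onto a round $2$-sphere. A map $J$ is an OCS if, and only if, its graph is a complex submanifold of $\cp^3$; that is,
\begin{equation}\label{integrability}
dJ(Jv)=J\,dJ(v)\quad\text{for all }v\in\hh.
\end{equation}
If $\mu$ is a stereographic projection of $J$ then, in suitable orthonormal complex coordinates, this condition reads
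\begin{equation}\label{conservation}
\partial_{\bar z_1}\mu=\partial_{z_2}(\mu^2/2),\qquad \partial_{\bar z_2}\mu=-\partial_{z_1}(\mu^2/2).
\end{equation}
Finally, an OCS on a connected open set is M\"obius equivalent to a constant if its graph lies in a plane, and to $\jj$ if its graph lies in a smooth $\tau$-invariant quadric.

\begin{lemma}\label{limits}
A locally uniform limit of OCSs is an OCS. A continuous map $J:U\to\s$ that is an OCS outside a closed set of zero $3$-dimensional Hausdorff measure is an OCS on $U$.
\end{lemma}

\begin{proof}
In both cases we may choose $\mu$ locally bounded, and~\eqref{conservation} holds in the sense of distributions. In the second case, this is because compact parts of the exceptional set admit cutoff functions of arbitrarily small $W^{1,1}$ norm. Now~\eqref{conservation} gives $\partial_{z_1}\partial_{\bar z_1}\mu+\partial_{z_2}\partial_{\bar z_2}\mu=0$. Hence $\mu$ is smooth.
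\end{proof}

The next lemma rests on the flat case of a known identity for the Lee form of a Hermitian surface (cf.~\cite{Vaisman}). We include the computation.

\begin{lemma}\label{hardy}
If $J$ is an OCS on $U\subseteq\hh$ and $\zeta$ is a Lipschitz function with compact support in $U$, then
\[
\int\zeta^2|\nabla J|^2\leq8\int|\nabla\zeta|^2.
\]
Moreover, the volume density of the graph of $J$ in $\hh\times\s$ is $1+\frac12|\nabla J|^2$.
\end{lemma}

\begin{proof}
In an orthonormal basis $e_1,\ldots,e_4$, set $J_{ik}:=\langle Je_i,e_k\rangle$. By orthogonality,
\[
Y_j:=\sum_{i,k}J_{jk}\,\partial_iJ_{ik}=-\sum_{i,k}J_{ik}\,\partial_iJ_{jk}.
\]
When we add the divergences of these two expressions, the second derivatives cancel:
\[
2\operatorname{div}Y=\Big|\sum_i(\partial_iJ)e_i\Big|^2-\sum_{i,j}\big\langle(\partial_jJ)e_i,(\partial_iJ)e_j\big\rangle.
\]
At a given point, choose $K\in\s$ orthogonal to $J$. By~\eqref{integrability}, there is a unit quaternion $a$ such that $dJ$ maps the basis $a,Ja,Ka,JKa$ to $0,0,\lambda K,\lambda JK$ for some $\lambda\geq0$. Thus $|\nabla J|^2=2\lambda^2$ and the volume density is $1+\lambda^2$. In this basis, $\sum_i(\partial_iJ)e_i=-2\lambda a$ and the double sum vanishes. Hence $\operatorname{div}Y=|\nabla J|^2=\frac12|Y|^2$. We conclude by multiplying by $\zeta^2$, integrating by parts and applying the Cauchy--Schwarz inequality.
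\end{proof}

\subsection{Structures induced by slice regular functions}

We adopt the notations of~\cite[\S1.2]{GPS}. Let $\hh_\cc=\hh+\ui\hh$ be the complexification of $\hh$. A holomorphic map $F=F_1+\ui F_2$ from a domain of the upper half-plane to $\hh_\cc$ extends to a stem function by $F(\bar z)=\overline{F(z)}$. It induces the slice regular function $f=\mc I(F)$, given by
\[
f(\alpha+\beta I)=F_1(z)+IF_2(z),\qquad z=\alpha+i\beta,\quad I\in\s.
\]
On any open set where $f$ is a diffeomorphism onto its image, the push-forward $f_*\jj$ is an OCS. Its value at $f(\alpha+\beta I)$, with $\beta>0$, is $I$; see~\cite{GSS,Altavilla}.

\begin{definition}\label{slicetype}
An OCS $J$ on a connected open subset of $S^4$ is \emph{induced by a slice regular function}, or \emph{of slice type}, if, up to a M\"obius transformation, it coincides with such an $f_*\jj$ on some nonempty open set.
\end{definition}

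Since OCSs are real analytic, $f$ then determines $J$ everywhere.

\begin{lemma}\label{ruled}
An OCS is of slice type if, and only if, some nonempty open subset of its graph is swept out by open pieces of a holomorphic one-parameter family of projective lines.
\end{lemma}

\begin{proof}
This is the twistor transform of~\cite[\S5]{GSS} and~\cite{Altavilla}. The lines that miss $\pi^{-1}(\infty)$ are the sets $\ell_{a+\ui b}=\{(a+Ib,I)\,|\,I\in\s\}$, and they depend holomorphically on $a+\ui b\in\hh_\cc$. The graph of $f_*\jj$ is swept out by pieces of the lines $\ell_{F(z)}$. Conversely, after a M\"obius transformation, a small part of a given family has the form $\ell_{F(z)}$, with $F$ holomorphic on a disc in the upper half-plane. For $f=\mc I(F)$, the map $x\mapsto(f(x),\jj(x))$ then parametrizes an open part of the graph.
\end{proof}


\section{Analytic continuation of the graph}\label{sec:continuation}

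In this section and in the next one we make the following assumption.

\vspace{.5em}

{\bf Assumption (A).} \emph{Let $\Lambda\subset S^4$ be closed, with $\dim\Lambda\leq2$, and let $J$ be an OCS on $\OO=S^4\setminus\Lambda$, with graph $X$. We suppose that $\Lambda$ is the \emph{singular set} of $J$: that is, $J$ does not extend as an OCS to a neighborhood of any point of $\Lambda$.}

\vspace{.5em}

In a connected $4$-manifold, a closed set of dimension at most $2$ has a connected and dense complement~\cite[Chapter IV]{HW}. In particular, $X$ is connected, and the last requirement can always be met by extending $J$.

Consider the space of all germs of smooth complex surfaces in $\cp^3$, with the usual topology of analytic continuation. Let $\wX$ be its connected component containing $X$. It is a Hausdorff complex surface with a holomorphic immersion $\iota:\wX\to\cp^3$, and $X$ is open in it.

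\begin{lemma}\label{lines}
Let $P$ be the set of those germs in $\wX$ that contain the germ of a line through their base point. If $P$ includes a real $3$-dimensional submanifold, then $J$ is of slice type.
\end{lemma}

\begin{proof}
The tangent directions of such lines form a closed analytic subset $\mc L$ of $\mathbb P(T\wX)$, defined by the vanishing of all derivatives of a local equation along the line. By Remmert's theorem, its projection $P$ is analytic. Thus $P=\wX$. If $\mc L=\mathbb P(T\wX)$, then $X$ lies in a plane. Otherwise, near a generic point of $X$, the set $\mc L$ is a finite union of disjoint holomorphic sections. Each line lifts to a curve in $\mc L$, so the integral curves of any of these sections are pieces of lines. In both cases Lemma~\ref{ruled} applies.
\end{proof}

\begin{lemma}\label{sheet}
Let $Y$ be a connected complex surface and let $\varphi:Y\to\cp^3$ be a holomorphic immersion mapping a nonempty open set into $X$. Let $R$ be the critical set of $p=\pi\circ\varphi$. Then one of the following holds.
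\begin{enumerate}
\item Through every point of some real $3$-dimensional submanifold of $Y$ there passes a holomorphic disc that $\varphi$ maps into a fiber of $\pi$.
\item The real analytic set $R$ has dimension at most $2$, and $\varphi(p^{-1}(\OO))\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $R\neq Y$. At points of $R$, the kernel of $dp$ is a complex line. Hence, on a $3$-dimensional stratum of $R$, the restriction of $p$ has rank at most $2$. Where this rank is locally constant, every point lies on a real curve that is mapped into a fiber. The surface then contains the germ of that fiber, and we are in case {\it 1}.

If $\dim R\leq2$, then $p^{-1}(\Lambda)\setminus R$ also has dimension at most $2$. Therefore $p^{-1}(\OO)\setminus R$ is connected and dense. Since $X$ is a closed analytic subset of $\pi^{-1}(\OO)$, case {\it 2} follows from the identity principle.
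\end{proof}

\begin{corollary}\label{decomposition}
Suppose that $J$ is not of slice type and set $p=\pi\circ\iota$. Then $p^{-1}(\OO)=X$, and $p^{-1}(\Lambda)$ is a real analytic subset of $\wX$ of dimension at most $2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lines}, case {\it 2} of Lemma~\ref{sheet} applies to $\iota$. This gives the first claim. Near a noncritical point $y$ of $p$, the surface $\wX$ is the graph of an OCS that agrees with $J$ over $\OO$; hence $p(y)\notin\Lambda$. Thus $p^{-1}(\Lambda)=R$.
\end{proof}

Let $\gamma:\wX\to(\cp^3)^*$ associate to each germ its tangent plane. On both projective spaces, let $\omega=dd^c\log|\cdot|^2$ denote the Fubini--Study form. We set $\Theta_0:=\iota^*\omega+\gamma^*\omega$.

\begin{proposition}\label{complete}
The surface $\wX$ carries a complete K\"ahler form $\Theta\geq\Theta_0$.
\end{proposition}

\begin{proof}
Write $\iota=[x_0:\cdots:x_3]$ and $\gamma=[\xi_0:\cdots:\xi_3]$. For $a\neq b$, the products $s_{ab}=x_a\xi_b$ are sections of a Hermitian line bundle with curvature form $\Theta_0$. They have no common zero on the compact manifold $\{\sum_ax_a\xi_a=0\}$, so $\max|s_{ab}|$ has a positive lower bound.

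The set $D_{ab}=\{s_{ab}\neq0\}\subseteq\wX$ consists of the germs that lie in the chart $x_a=1$ and are transverse to the $x_b$-axis. These are graphs of germs of holomorphic functions of the two remaining coordinates. By the definition of $\wX$, the projection $q_{ab}:D_{ab}\to\cc^2$ identifies each component of $D_{ab}$ with the full Riemann domain of existence of a holomorphic function. Let $\delta_{ab}$ be its boundary distance. By the theorem of Cartan--Thullen and Hartogs~\cite[\S5.4]{Hormander}, the function $\log^+(1/\delta_{ab})$ is continuous and plurisubharmonic.

We claim that $\delta_{ab}\geq c|s_{ab}|^2$ near each point of $\wX$, for some local constant $c>0$. Fix local coordinates and local lifts of $\iota,\gamma$. The Jacobian determinant of $q_{ab}$ is $\xi_b/x_a^3$ times a unit. On a ball of radius $c|x_a(y)|$ about $y\in D_{ab}$, the first and second derivatives of $q_{ab}$ are $O(|x_a|^{-2})$ and $O(|x_a|^{-3})$, respectively. So the least singular value of $dq_{ab}(y)$ is at least $c|\xi_b|/|x_a|$. The inverse function theorem, applied on a ball of radius $c|\xi_b||x_a|^2$, gives $\delta_{ab}\geq c|\xi_b|^2|x_a|$. The claim follows.

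Therefore $\psi_{ab}:=\log^+(1/\delta_{ab})+2\log|s_{ab}|^2$ tends to $-\infty$ at the zeros of $s_{ab}$. The function $\max\psi_{ab}$ is thus continuous and bounded below on $\wX$, with $dd^c\max\psi_{ab}\geq-2\Theta_0$. By Richberg's smoothing (see~\cite[\S2]{Demailly}), it differs by a bounded function from a smooth $\psi\geq1$ with $dd^c\psi\geq-3\Theta_0$. Set
\[
\Theta:=4\Theta_0+dd^c(\psi-\log\psi)\geq\Theta_0+d\log\psi\wedge d^c\log\psi.
\]

Consider a path $[0,1)\to\wX$ of finite $\Theta$-length. Along it, $\psi$ is bounded and $(\iota,\gamma)$ converges. Hence, on a final part of the path, some $|s_{ab}|$ stays away from zero, $q_{ab}$ converges, and $\delta_{ab}$ stays away from zero. It follows that the path converges in $D_{ab}$. Thus $\Theta$ is complete.
\end{proof}


\section{Connectedness of the singular set}\label{sec:connected}

For a K\"ahler form $\Theta'$ on $\wX$, the Dirichlet energy of a function $u$ is, up to a constant factor,
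\[
\mc E_{\Theta'}(u)=\int_{\wX}du\wedge d^cu\wedge\Theta'.
\]
Because the complex dimension is two, it is linear and increasing in $\Theta'$. This is essential in the next proof.

\begin{proposition}\label{vanishing}
Suppose that $J$ is not of slice type. Let $\chi:\wX\to\rr$ be smooth, with $d\chi$ compactly supported in $X$. Then there are $\varphi_k\in C_c^\infty(\wX)$ with $\mc E_\Theta(\chi-\varphi_k)\to0$.
\end{proposition}

\begin{proof}
Project $d\chi$ onto the orthogonal complement of $dC_c^\infty(\wX)$ in $L^2(\Theta)$. The result has the form $du$, with $u$ harmonic. We must prove that $du=0$.

On a complete K\"ahler manifold, the $(1,0)$-part of an $L^2$ harmonic $1$-form is harmonic and therefore closed~\cite[\S1]{Gromov}. Thus $u$ is pluriharmonic. Let $\Theta'\geq\Theta$ be another K\"ahler form, and let $u'$ be the corresponding function. It is pluriharmonic, hence $\Theta$-harmonic, and $du'-d\chi$ lies in the $L^2(\Theta)$-closure of $dC_c^\infty(\wX)$. So $du'=du$, and orthogonality gives
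\begin{equation}\label{flux}
\int du\wedge d^cu\wedge\Theta'=\int d\chi\wedge d^cu\wedge\Theta'\quad\text{for every K\"ahler form }\Theta'\geq\Theta.
\end{equation}

Let $N$ be the normal bundle of $\iota$ and let $K$ be the canonical bundle of $\wX$. We have $K=N(-4)$ and $\gamma^*\mc O(1)=N(-1)$, where twists are pulled back by $\iota$. Hence the line bundle $L:=K(2)=N(-2)$ has a Hermitian metric with curvature form
\[
\kappa=\gamma^*\omega-\iota^*\omega\geq-\Theta.
\]
The vertical bundle of $\pi$ has degree $2$ on the fibers, so it is smoothly isomorphic to $\mc O(2)$. Along the graph $X$, it projects isomorphically onto $N$. Therefore $L$ is smoothly trivial on $X$, and \emph{$\kappa$ is exact on $X$}.

Suppose $\partial u\not\equiv0$. We may regard the holomorphic form $\partial u$ as a $K$-valued vector field spanning $\ker\partial u$. A tangent vector $v\in\operatorname{Hom}(x,\cc^4/x)$ of $\cp^3$ defines the element $x\wedge v(x)$ of $\bigwedge^2\cc^4\otimes\mc O(2)$. In this way we obtain a holomorphic section $\sigma$ of $\bigwedge^2\cc^4\otimes L$, with the same zeros as $\partial u$. Its class $[\sigma]$ represents the projective line tangent to $\ker\partial u$. Where $\sigma\neq0$, the form $\Xi:=\kappa+dd^c\log|\sigma|^2$ is the pull-back of the Fubini--Study form by $[\sigma]$; in particular, $\Xi\geq0$.

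For $\varepsilon>0$, set
\[
T_\varepsilon:=\kappa+dd^c\log(|\sigma|^2+\varepsilon),\qquad\lambda_\varepsilon:=\frac{|\sigma|^2}{|\sigma|^2+\varepsilon}.
\]
Since $t\mapsto\log(e^t+\varepsilon)$ is convex, where $\sigma\neq0$ we have
\begin{equation}\label{lower}
T_\varepsilon\geq\lambda_\varepsilon\Xi+(1-\lambda_\varepsilon)\kappa\geq\lambda_\varepsilon\Xi-(1-\lambda_\varepsilon)\Theta.
\end{equation}
Thus~\eqref{flux} applies both to $2\Theta$ and to $2\Theta+T_\varepsilon$. By subtraction,
\[
\int du\wedge d^cu\wedge T_\varepsilon=\int d\chi\wedge d^cu\wedge T_\varepsilon=0.
\]
The last equality holds because $T_\varepsilon$ is exact on $X$, while $d\chi\wedge d^cu$ is closed and compactly supported in $X$. By~\eqref{lower} and dominated convergence,
\[
\int\lambda_\varepsilon\,du\wedge d^cu\wedge\Xi\leq\int(1-\lambda_\varepsilon)\,du\wedge d^cu\wedge\Theta\longrightarrow0\quad\text{as }\varepsilon\to0.
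\]
Hence $du\wedge d^cu\wedge\Xi=0$, which means that $\Xi$ vanishes on $\ker\partial u$. So each integral curve of $\ker\partial u$ has a constant projective tangent line, and is a piece of a line. By Lemma~\ref{lines}, $J$ is of slice type, a contradiction.
\end{proof}

\begin{theorem}\label{connected}
Let $J$ be an OCS whose singular set $\Lambda\subset S^4$ has $\dim\Lambda\leq2$. If $\Lambda$ is disconnected, then $J$ is induced by a slice regular function.
\end{theorem}

\begin{proof}
Suppose that $J$ is not of slice type and that $\Lambda$ is the union of disjoint nonempty compact sets $\Lambda_0,\Lambda_1$. Take a smooth function on $S^4$ equal to $0$ near $\Lambda_0$ and to $1$ near $\Lambda_1$. Let $\chi$ be its pull-back by $p=\pi\circ\iota$. By Corollary~\ref{decomposition}, $d\chi$ has compact support in $X$. Let $\varphi_k$ be given by Proposition~\ref{vanishing}.

\emph{Step 1: cutoff functions.} Let $a_k$ be the mean of $\chi-\varphi_k$ on a fixed ball in $X$. Passing to a subsequence and exchanging $\Lambda_0$ with $\Lambda_1$ if necessary, we may assume $a_k\geq\frac12$. Let $g_k$ be the truncation of $(\chi-\varphi_k)/a_k$ to the interval $[0,1]$. Then $\mc E_\Theta(g_k)\to0$, and $g_k\to1$ in $L^2_{\rm loc}$ by the Poincar\'e inequality.

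Let $O$ be a neighborhood of $\Lambda_0$ such that $\chi=0$ on $p^{-1}(\overline O)$. We may suppose $\overline O\subset\hh$. On $p^{-1}(\overline O)$, the function $g_k$ vanishes outside $\supp\varphi_k$. By Corollary~\ref{decomposition}, the compact set $p^{-1}(\Lambda)\cap\supp\varphi_k$ has finite $2$-dimensional measure. Hence it has zero $W^{1,2}$-capacity~\cite[\S4.7]{EG}. We can thus modify $g_k$ to vanish near this set, keeping both convergences. Now $g_k$ may be viewed as a locally Lipschitz function on $O$ that vanishes near $\Lambda_0$. After passing to a subsequence, $g_k\to1$ almost everywhere.

\emph{Step 2: the graph extends analytically over $O$.} Set $X_O:=X\cap\pi^{-1}(O)$. On $X_O$, the form $\Theta$ dominates $\iota^*\omega$, which in turn dominates a positive multiple of the Euclidean fundamental form of $J$. Therefore $g_k$ has energy tending to zero both for the Fubini--Study metric and for the Euclidean metric. We apply Lemma~\ref{hardy} to $\zeta g_k$, with $\zeta\in C_c^\infty(O)$, and let $k\to\infty$. It follows that $X_O$ has locally finite volume in $\pi^{-1}(O)$. For every compactly supported $3$-form $\eta$ on $\pi^{-1}(O)$, the Cauchy--Schwarz inequality now gives
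\[
\int_{X_O}d\eta=\lim_k\int_{X_O}g_k\,d\eta=-\lim_k\int_{X_O}dg_k\wedge\eta=0.
\]
Thus $[X_O]$ is a closed, positive, locally rectifiable current. By King's theorem~\cite{King}, it is a holomorphic chain. Hence the closure $Y$ of $X_O$ in $\pi^{-1}(O)$ is an analytic hypersurface.

\emph{Step 3: conclusion.} Let $\ell$ be the fiber over a point of $\Lambda_0$. It is a limit of fibers over $\OO$, so the divisor $Y$ has degree one on $\ell$ and on all nearby lines.

If $\ell\not\subseteq Y$, then $Y$ meets $\ell$ transversally at a single smooth point. So $J$ extends as an OCS across $\pi(\ell)$, against Assumption (A).

If $\ell\subseteq Y$, choose distinct $a,b\in\ell$ and fix $a'\in X$ near $a$. For every $b'\in X$ near $b$, the line $a'b'$ is close to $\ell$ and meets $Y$ twice. Hence it lies in $Y$, and $b'$ belongs to the tangent plane of $X$ at $a'$. So a nonempty open part of $X$ is planar, and $J$ is of slice type. This is again a contradiction.
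\end{proof}

\subsection{The slice regular case}

We now determine the structures of slice type whose singular set has dimension at most one. We use the reflection principle of Shiffman and Alexander~\cite{Shiffman,Alexander}. It states that, if $V\subseteq\cc^n$ is open, $A$ is an analytic subset of $V\setminus\rr^n$ of pure dimension one, and both are invariant under conjugation, then the closure of $A$ in $V$ is analytic.

\begin{theorem}\label{slicecase}
If $J$ is induced by a slice regular function and $\dim\Lambda\leq1$, then $J$ is standard.
\end{theorem}

\begin{proof}
We may suppose that $X$ does not lie in a plane. Let $\gr$ be the Grassmannian of lines in $\cp^3$. Let $\gr'$ be the complement of the set of fibers of $\pi$, which is the fixed set of $\tau$ in $\gr$. Lemma~\ref{ruled} provides a germ of a curve in $\gr'$. Let $c:C\to\gr'$ be its maximal analytic continuation within $\gr'$, singular branches included, where $C$ is a connected Riemann surface. Let $Y$ be the dense connected open subset of $\{(t,x)\,|\,x\in c(t)\}$ on which the projection to $\cp^3$ is an immersion. We apply Lemma~\ref{sheet} to $Y$.

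In case {\it 1}, infinitely many fibers of $\pi$ meet $c(t)$ for an open set of $t$, hence for all $t$. Three of them are skew lines. They lie on a unique quadric, which is smooth and $\tau$-invariant and contains every $c(t)$. So $J$ is standard.

In case {\it 2}, we have $c(t)\cap\pi^{-1}(\OO)\subseteq X$ for all $t$. We claim that $c(C)$ is a closed analytic curve in $\gr'$. Let $\ell_0\in\gr'$. The $2$-sphere $\pi(\ell_0)$ meets $\OO$, because $\dim\Lambda\leq1$. For $\ell$ in a neighborhood $V$ of $\ell_0$, we can therefore choose discs $\Delta_\ell\subset\ell\cap\pi^{-1}(\OO)$ depending holomorphically on $\ell$. The set $A=\{\ell\in V\,|\,\Delta_\ell\subset X\}$ is analytic and includes $c(C)\cap V$. It has complex dimension at most one: otherwise these discs would fill an open set of tangent directions, and $X$ would be planar. By the maximality of $C$, the set $c(C)\cap V$ is a union of irreducible components of $A$. This proves the claim.

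By the reflection principle and Chow's theorem, the closure of $c(C)\cup\tau c(C)$ is an algebraic curve in $\gr$. Its lines sweep out a $\tau$-invariant algebraic surface $Q\supseteq X$. The lines added by taking the closure are fibers over a nowhere dense subset of $S^4$. Over every other point $x\in\OO$, the surface $Q$ consists of the two points $\pm J(x)$. Since the fibers are Zariski dense in $\gr$, the degree of $Q$ is $2$. The quadric $Q$ is irreducible because $X$ is not planar. It is not a cone because $\tau$ has no fixed points. So $J$ is standard.
\end{proof}

Together with Theorem~\ref{connected} and Wood's theorem, this gives the next result.

\begin{corollary}\label{lowdimension}
If $\dim\Lambda\leq1$ and $J$ is not standard, then $J$ is not of slice type and $\Lambda$ is a connected set of dimension one. In particular, an OCS on the complement of a totally disconnected compact subset of $S^4$ is M\"obius equivalent to a constant.
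\end{corollary}

In dimension two, disconnected singular sets do occur.

\begin{example}
Let $K$ be a Cantor set of positive area in the upper half-plane. By~\cite{Uy}, there is a nonconstant Lipschitz function $h$ on $\cc$ that is holomorphic off $K$ and vanishes at infinity. The stem function $h(z)+\overline{h(\bar z)}$ induces a Lipschitz, slice preserving function $g$ on $\hh$. It is slice regular outside the circularization $\OO_K\simeq K\times\s$ of $K$. For small $\varepsilon>0$, the slice function $f(x)=x+\varepsilon g(x)i$ is a bi-Lipschitz homeomorphism of $\hh$. Thus $f_*\jj$ is an OCS outside the disjoint sets $f(\rr)\cup\{\infty\}$ and $f(\OO_K)$.

This structure is discontinuous at every point of $f(\rr)$. The curve $f(\rr)$ is not a line, because $g_{|_\rr}$ vanishes at infinity but not identically. So $f_*\jj$ is not standard. By Theorem~\ref{slicecase}, its singular set also meets $f(\OO_K)$.
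\end{example}


\section{Singular sets of dimension one}\label{sec:one}

We now drop Assumption (A) and show that the case left open by Corollary~\ref{lowdimension} occurs in abundance.

\begin{theorem}\label{approximation}
Let $U\subseteq\hh$ be open, and let $J_0:U\to\s$ and $\varepsilon:U\to(0,+\infty)$ be continuous. There exist a continuous map $J:U\to\s$ and a relatively closed set $\Lambda\subset U$ such that:
\begin{enumerate}
\item $|J-J_0|<\varepsilon$ on $U$;
\item $J$ is an OCS on $U\setminus\Lambda$;
\item $\Lambda$ has topological dimension at most $1$ and Hausdorff dimension at most $3$.
\end{enumerate}
\end{theorem}

The proof is an induction on objects of the following kind.

\begin{definition}
An \emph{admissible pair} $(W,J)$ consists of a compact set $W\subset U$ and a smooth map $J:U\to\s$ that is an OCS near $W$. We require that $W=\{\rho\leq0\}$, where $\rho$ is a smooth strictly $J$-plurisubharmonic function near $W$ having $0$ as a regular value. The set $W$ may be empty or disconnected.

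An \emph{$\eta$-enlargement} of $(W,J)$ is an admissible pair $(W',J')$ such that $W\subseteq\Int W'$, $|J'-J|<\eta$ on $U$, and $J'=J$ outside a compact set. Here $\eta$ is a positive continuous function on $U$.
\end{definition}

\subsection{Attaching totally real surfaces}

Let $(W,J)$ be admissible. We say that a compact embedded surface $M\subset U$ is \emph{well attached} to $W$ if the following conditions hold:
\begin{itemize}
\item $M$ is totally real, each of its components is a planar surface with boundary, and $M\cap W=\partial M$;
\item near $\partial M$, the function $\rho$ is real analytic and $M=C\cap\{\rho\geq0\}$, where $C$ is a real analytic surface, transverse to $\partial W$, on which $d^c\rho$ pulls back to zero.
\end{itemize}
Let $B^k$ denote the closed $k$-ball. The next lemma is close to~\cite[Lemma 3.1 and \S7]{FS}.

\begin{lemma}\label{position}
Let $(W,J)$ be admissible, let $O\subseteq U$ be open and let $\varphi:(B^k,\partial B^k)\to(O,O\cap\Int W)$ be continuous, with $k\leq2$. For every $\eta$, there are an $\eta$-enlargement $(W_1,J_1)$ and a surface $M$, well attached to $W_1$ and possibly empty, such that $\varphi$ is homotopic in $O$, relative to $\partial B^k$, to a map into $W_1\cup M$.
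\end{lemma}

\begin{proof}
Enlarging $W$ slightly, we may assume that $\rho$ is real analytic. If $k=0$ and the point $\varphi(B^0)$ is not in $W$, we make $J$ constant near it and add a small ball to $W$.

For $k=1,2$, make $\varphi$ smooth and transverse to $\partial W$. If $k=2$, let $\Sigma$ be the planar surface $\varphi^{-1}(U\setminus\Int W)$. If $k=1$, this preimage is a union of intervals. We then let $\Sigma$ be its product with a circle, and compose $\varphi$ with the projection. In both cases we get a map of pairs
\[
\phi:(\Sigma,\partial\Sigma)\to(O\setminus\Int W,\,O\cap\partial W).
\]
By homotopy extension, any deformation of $\phi$ as a map of pairs gives a deformation of $\varphi$ of the required type. (For $k=1$, restrict to one point of the circle.)

The hypersurface $\partial W$ has the contact form $d^c\rho$. We deform $\phi_{|_{\partial\Sigma}}$ to a real analytic Legendrian link $\Gamma$; see~\cite[Chapters 6, 7]{CE}. The vector field $Z$ defined by $Z\lrcorner\,dd^c\rho=d^c\rho$ is transverse to $\partial W$. It lies in $\ker d^c\rho$ and its flow rescales $d^c\rho$. Hence $d^c\rho$ vanishes on the surface $C$ swept out by $\Gamma$ under this flow for small times. So does $dd^c\rho$, whence $C$ is totally real. We let $\phi$ parametrize $C\cap\{\rho\geq0\}$ near $\partial\Sigma$ and map the rest of $\Sigma$ into $O\setminus W$.

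Along $\partial\Sigma$, the differential of $\phi$ gives a complex isomorphism $T\Sigma\otimes\cc\to\phi^*(TU,J)$. Both bundles are trivial and $\pi_1(GL_2(\cc))=\zz$. So the obstruction to extending this isomorphism over $\Sigma$ is one integer for each component. A positive or negative stabilization of a component of $\Gamma$ changes its rotation number, and hence the corresponding integer, by $\pm1$. We may thus choose $\Gamma$ so that the obstruction vanishes. By Gromov's relative h-principle for totally real immersions~\cite[Chapter 7]{CE}, we can deform $\phi$ inside $O\setminus W$, keeping it fixed near $\partial\Sigma$, to a totally real immersion. Generically, its only self-intersections are finitely many transverse double points.

Near each double point, we make $J$ constant by a $C^0$-small change and we flatten both branches by a $C^1$-small change. In complex linear coordinates, the branches are $\rr^2$ and $(A+i)\rr^2$, with $A$ a real $2\times2$ matrix. After a further perturbation, $\operatorname{tr}A\neq0$. Then $\det(tA+i)=t^2\det A-1+it\operatorname{tr}A$ does not vanish for $t\in[0,1]$. Replace the second branch by $x\mapsto(\lambda(x)A+i)x$. Here $\lambda$ takes values in $[0,1]$, vanishes near $0$, equals $1$ outside a small disc, and has $|x||d\lambda|$ small. The new branch is totally real and meets $\rr^2$ only at $0$. Near $0$, the two branches are now $\rr^2$ and $i\rr^2$, on which $d^c|z|^2$ vanishes.

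Finally, add to $W$ a small ball $\{|z|^2-r^2\leq0\}$ at each double point. This gives $W_1$, and we set $M:=\phi(\Sigma)\setminus\Int W_1$.
\end{proof}

A compact subset of a complex manifold is called \emph{holomorphically convex} if it is so in some Stein neighborhood. For discs attached along Legendrian spheres, results like the next one are known~\cite{Eliashberg,Rosay}. We give a direct proof in the manner of Kallin's lemma.

\begin{lemma}\label{convex}
If $M$ is well attached to $W$, then $E_t:=W\cup(C\cap\{0\leq\rho\leq t\})$ is holomorphically convex for small $t>0$.
\end{lemma}

\begin{proof}
Let $g$ be the holomorphic extension of $\rho_{|_C}$ to a neighborhood $V$ of $\Gamma=\partial M$. The function $q=\rho-\re g$ is strictly plurisubharmonic. Both $q$ and $d^cq$ pull back to zero on $C$, so $dq=0$ along $C$. After shrinking $V$, we therefore have $q>0$ on $V\setminus C$. In particular, $\re g<0$ on $(W\cap V)\setminus\Gamma$.

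Choose $\beta,\beta'\in C_c^\infty(V)$ with values in $[0,1]$, such that $\beta=1$ near $\Gamma$ and $\beta'=1$ near $\supp\beta$. Let $H$ be the hull of $E_t$ in a fixed Stein neighborhood $\{\rho<c\}$ of $W$. For small $t$, the function $\rho-t\beta$ is plurisubharmonic and nonpositive on $E_t$. Hence $H\setminus W\subseteq\supp\beta$.

Let $y\in H\setminus W$. Take a closed half-disc $\Delta=\{|w|\leq r,\ \re w\leq0\}$ with $r>\max_{\supp\beta'}|g|$. Its interior includes the compact set $g(H\cap\supp d\beta')$. Define $h$ on $\Delta\cup[0,t]\cup\{g(y)\}$ by $h(w)=-w$ on $[0,t]$ and $h=0$ elsewhere. By Mergelyan's theorem, $h$ is a uniform limit of polynomials $h_\nu$. They tend to zero with their derivatives inside $\Delta$. So $\rho+\beta'\re h_\nu(g)$ is plurisubharmonic near $H$ for large $\nu$, and its maximum on $H$ is attained on $E_t$. In the limit,
\[
\rho(y)+h(g(y))\leq\max_{E_t}\big(\rho+\beta'h(g)\big)\leq0.
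\]
Since $\rho(y)>0$, this forces $g(y)\in(0,t]$ and $q(y)\leq0$. Thus $y\in E_t$.
\end{proof}

We will use the following theorem of H\"ormander--Wermer type~\cite[Theorems 3.1, 3.2]{Forstneric}. Let $W\subseteq E$ be compact subsets of a complex manifold, with $E\setminus W$ a smooth totally real submanifold. Suppose that $W$, and some compact neighborhood of $W$ in $E$, are holomorphically convex. Then $E$ is holomorphically convex. Moreover, every smooth map $s$ to a complex manifold that is holomorphic near $W$ is the uniform limit on $E$ of maps $h_\nu$ holomorphic near $E$, with $dh_\nu\to ds$ uniformly on $W$ and on the tangent spaces of $E\setminus W$. For the convergence of the differentials on all of $W$, see the proof in~\cite{Forstneric}, which estimates them on a full neighborhood of $E$, or~\cite[\S6]{FFW}.

\begin{proposition}\label{enlarge}
Under the hypotheses of Lemma~\ref{position}, for every $\eta$ there is an $\eta$-enlargement $(W',J')$ such that $\varphi$ is homotopic, through maps $(B^k,\partial B^k)\to(O,O\cap\Int W')$, to a map into $\Int W'$.
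\end{proposition}

\begin{proof}
Take $(W_1,J_1)$ and $M$ from Lemma~\ref{position}, applied with $\eta/2$. Set $E=W_1\cup M$. We may suppose that $\varphi$ maps into $E$.

We first construct an auxiliary complex structure near $E$. Parametrize $M$ by a diffeomorphism $\phi$, real analytic near the boundary, from a region $\Sigma\subset\rr^2\subset\cc^2$ bounded by circles. Near $\partial\Sigma$, it has a $J_1$-holomorphic extension. The map $x+iy\mapsto\phi(x)+J_1(\phi(x))\,d\phi_x(y)$ has the same $1$-jet along $\Sigma$. Patching the two maps with a cutoff function gives a diffeomorphism from a neighborhood of $\Sigma$ in $\cc^2$ onto a neighborhood of $M$. We obtain an integrable structure $J^*$ near $E$, which agrees with $J_1$ near $W_1$ and at the points of $M$.

The section $s(x)=(x,J_1(x))\in\cp^3$ is $J^*$-holomorphic near $W_1$. By Lemma~\ref{convex}, the theorem just quoted gives $J^*$-holomorphic approximations $h_\nu$ of $s$. At a point $x\in M$, the differentials $dh_\nu$ converge to the complex linear extension of $ds_{|_{T_xM}}$. Its composition with $d\pi$ is complex linear for $J_1(x)$ and is the identity on $T_xM$, so it is the identity. Therefore $\pi\circ h_\nu$ tends to the identity uniformly on $E$, together with its full differential.

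Since $M$ is transverse to $\partial W_1$, nearby points of $E$ are joined in $E$ by paths of length comparable to their distance. Hence, for large $\nu$, the map $\pi\circ h_\nu$ is injective on $E$ and is a diffeomorphism on some neighborhood $V$ of $E$. The complex surface $h_\nu(V)$ is then the graph of an OCS $J'$, and $\pi\circ h_\nu$ is a biholomorphism from $J^*$ to $J'$. If $\nu$ is large and $V$ is small, then $J'$ is as close to $J_1$ as we wish.

We may take $V$ Stein. Let $W'$ be the image under $\pi\circ h_\nu$ of a regular sublevel set of a strictly plurisubharmonic exhaustion of $V$, containing $E$ in its interior. Outside a neighborhood of $W'$, we interpolate between $J'$ and $J_1$ along short geodesics of $\s$. For large $\nu$, we have $W\subseteq\pi h_\nu(\Int W_1)\subseteq\Int W'$ by degree theory. The linear homotopy from $\varphi$ to $\pi\circ h_\nu\circ\varphi$ completes the proof.
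\end{proof}

\subsection{Passage to the limit}

A second kind of enlargement controls the size of the complement.

\begin{lemma}\label{fill}
Let $(W,J)$ be admissible, let $K\subset U$ be compact and let $\delta>0$. For every $\eta$, there is an $\eta$-enlargement $(W',J')$ such that $K\setminus W'$ is covered by balls whose radii satisfy $\sum_ir_i^{3+\delta}<\delta$.
\end{lemma}

\begin{proof}
First enlarge $W$ slightly. Take a cubical grid of small side $r$ and let $0<r'\ll r$. Consider the closed cubes that meet $K$ and miss $W$. In the interior of each of them, choose a smooth strongly convex body that contains all points at distance at least $r'$ from the faces. Make $J$ constant near this body, by a small change inside the cube, and add the body to $W$. The resulting pair is admissible. The rest of $K$ lies within distance $2r$ of $\partial W$ or within distance $r'$ of the faces of the grid. So it has a cover with $\sum_ir_i^{3+\delta}=O(r^\delta)+O((r')^\delta/r)$.
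\end{proof}

\begin{proof}[Proof of Theorem~\ref{approximation}]
By approximation, we may suppose $J_0$ smooth, so that $(\emptyset,J_0)$ is admissible. Consider all triples $(k,O,\varphi)$ where $k\leq2$, the set $O\subseteq U$ is a finite union of rational balls, and $\varphi$ belongs to a fixed countable dense subset of $C(B^k,O)$. List them in a sequence in which each triple appears infinitely often. Exhaust $U$ by compact sets $K_n$.

We construct $(W_n,J_n)$ as a $2^{-n-1}\varepsilon$-enlargement of $(W_{n-1},J_{n-1})$, in two steps. First, if the $n$-th triple has $\varphi(\partial B^k)\subseteq\Int W_{n-1}$, we apply Proposition~\ref{enlarge} to it. Then we apply Lemma~\ref{fill} with $K=K_n$ and $\delta=1/n$. Set
\[
J:=\lim_nJ_n,\qquad\Lambda:=U\setminus\bigcup_n\Int W_n.
\]
The map $J$ is continuous and satisfies {\it 1}. Property {\it 2} follows from Lemma~\ref{limits}. The covers given by Lemma~\ref{fill} show that $\Lambda$ has Hausdorff dimension at most $3$.

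Let $O\subseteq U$ be any open set and let $k\leq2$. Every map $(B^k,\partial B^k)\to(O,O\setminus\Lambda)$ is homotopic, as a map of pairs, to a listed map whose target is contained in $O$. The boundary values of the latter lie in $\Int W_n$ for all large $n$. By construction, it can be deformed into $O\setminus\Lambda$ as a map of pairs. Thus the pair $(O,O\setminus\Lambda)$ is $2$-connected. By Alexander duality,
\[
\check H^2_c(\Lambda\cap O;\zz)\simeq H_2(O,O\setminus\Lambda;\zz)=0.
\]
Since this holds for every $O$, the integral cohomological dimension of $\Lambda$ is at most one. By Alexandroff's theorem, it coincides with $\dim\Lambda$ for locally compact subsets of Euclidean spaces; see~\cite[\S II.16]{Bredon} and~\cite[Chapter VIII]{HW}.
\end{proof}

\begin{corollary}\label{threshold}
There is a compact connected set $\Lambda\subset S^4$, of topological dimension $1$ and Hausdorff dimension $3$, that is the singular set of an OCS not induced by any slice regular function. Hence the least topological dimension of the singular set of a nonstandard OCS is one. Moreover, neither bound in Theorem~\ref{approximation} can be lowered.
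\end{corollary}

\begin{proof}
Take $U=\hh$ and a nonconstant $J_0$. Choose $\varepsilon$ so small that every $J$ with $|J-J_0|<\varepsilon$ is nonconstant. Suppose that such a $J$ is continuous and is an OCS outside a closed set. By Lemma~\ref{limits} and Wood's theorem, this set has positive $3$-dimensional measure. In particular, $J$ is not standard. By Corollary~\ref{lowdimension}, the set cannot have topological dimension zero either; here we use that adding the point $\infty$ to a nonempty set does not change its dimension. This proves the last claim. The other claims follow by applying Corollary~\ref{lowdimension} to the structure given by Theorem~\ref{approximation}.
\end{proof}


\section*{Concluding remarks}

Among OCSs whose singular set has dimension at most two, slice regular functions are the only source of disconnected singular sets. They do not, however, exhaust the classification problem. The list of standard structures is complete in dimension zero. In dimension one there are already enough further structures to approximate every orthogonal almost complex structure, and none of them is of slice type.

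Our construction gives no control on the homeomorphism type of the singular set. In particular, we have not decided whether a Jordan curve other than a round circle can be the singular set of an OCS. By Theorem~\ref{slicecase}, such a structure could not come from a slice regular function.


\begin{thebibliography}{99}
\small

\bibitem{Alexander} H. Alexander. Continuing 1-dimensional subvarieties. \emph{Math. Ann.}, 191:143--144, 1971.

\bibitem{Altavilla} A. Altavilla. Twistor interpretation of slice regular functions. \emph{J. Geom. Phys.}, 123:184--208, 2018.

\bibitem{Bredon} G. E. Bredon. \emph{Sheaf theory}. Springer, second edition, 1997.

\bibitem{CE} K. Cieliebak and Y. Eliashberg. \emph{From Stein to Weinstein and back}. Amer. Math. Soc., 2012.

\bibitem{Demailly} J.-P. Demailly. Regularization of closed positive currents and intersection theory. \emph{J. Algebraic Geom.}, 1:361--409, 1992.

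\bibitem{Eliashberg} Y. Eliashberg. Topological characterization of Stein manifolds of dimension $>2$. \emph{Internat. J. Math.}, 1:29--46, 1990.

\bibitem{EG} L. C. Evans and R. F. Gariepy. \emph{Measure theory and fine properties of functions}. CRC Press, 1992.

\bibitem{FFW} J. E. Forn{\ae}ss, F. Forstneri\v c, and E. F. Wold. Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan. In \emph{Advancements in complex analysis}. Springer, 2020.

\bibitem{Forstneric} F. Forstneri\v c. Holomorphic submersions from Stein manifolds. \emph{Ann. Inst. Fourier}, 54:1913--1942, 2004.

\bibitem{FS} F. Forstneri\v c and M. Slapar. Stein structures and holomorphic mappings. \emph{Math. Z.}, 256:615--646, 2007.

\bibitem{GSS} G. Gentili, S. Salamon, and C. Stoppato. Twistor transforms of quaternionic functions and orthogonal complex structures. \emph{J. Eur. Math. Soc.}, 16:2323--2353, 2014.

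\bibitem{GS} G. Gentili and D. C. Struppa. A new theory of regular functions of a quaternionic variable. \emph{Adv. Math.}, 216:279--301, 2007.

\bibitem{GP} R. Ghiloni and A. Perotti. Slice regular functions on real alternative algebras. \emph{Adv. Math.}, 226:1662--1691, 2011.

\bibitem{GPS} R. Ghiloni, A. Perotti, and C. Stoppato. The algebra of slice functions. \emph{Trans. Amer. Math. Soc.}, 369:4725--4762, 2017.

\bibitem{Gompf} R. E. Gompf. Stein surfaces as open subsets of $\cc^2$. \emph{J. Symplectic Geom.}, 3:565--587, 2005.

\bibitem{Gromov} M. Gromov. K\"ahler hyperbolicity and $L_2$-Hodge theory. \emph{J. Differential Geom.}, 33:263--292, 1991.

\bibitem{Hormander} L. H\"ormander. \emph{An introduction to complex analysis in several variables}. North-Holland, third edition, 1990.

\bibitem{HW} W. Hurewicz and H. Wallman. \emph{Dimension theory}. Princeton University Press, 1941.

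\bibitem{King} J. R. King. The currents defined by analytic varieties. \emph{Acta Math.}, 127:185--220, 1971.

\bibitem{NR} T. Napier and M. Ramachandran. Structure theorems for complete K\"ahler manifolds and applications to Lefschetz type theorems. \emph{Geom. Funct. Anal.}, 5:809--851, 1995.

\bibitem{Uy} Nguyen Xuan Uy. Removable sets of analytic functions satisfying a Lipschitz condition. \emph{Ark. Mat.}, 17:19--27, 1979.

\bibitem{Rosay} J.-P. Rosay. Polynomial convexity and Rossi's local maximum principle. \emph{Michigan Math. J.}, 54:427--438, 2006.

\bibitem{SV} S. Salamon and J. Viaclovsky. Orthogonal complex structures on domains in $\rr^4$. \emph{Math. Ann.}, 343:853--899, 2009.

\bibitem{Shiffman} B. Shiffman. On the continuation of analytic curves. \emph{Math. Ann.}, 184:268--274, 1970.

\bibitem{Vaisman} I. Vaisman. Some curvature properties of complex surfaces. \emph{Ann. Mat. Pura Appl.}, 132:1--18, 1982.

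\bibitem{Wood} J. C. Wood. Harmonic morphisms and Hermitian structures on Einstein 4-manifolds. \emph{Internat. J. Math.}, 3:415--439, 1992.

\end{thebibliography}

\end{document}
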